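\documentclass[reqno,11pt,centertags]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\e}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\capa}{cap}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Kotani--Last problem and the Abel map:\\
a short proof of the Volberg--Yuditskii theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Volberg and Yuditskii on reflectionless Jacobi matrices whose spectrum is a Widom set with independent frequencies. These matrices form a uniquely ergodic family. All of them are almost periodic if the Direct Cauchy Theorem holds in the resolvent domain, and none is if it fails. The proof rests on one inequality for explicit products and one fixed point lemma. It also shows that the original hypothesis of absolute continuity can be dropped.
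\end{abstract}

\section{Introduction}

\subsection{Ergodic Jacobi matrices. The problem and earlier work}

A two-sided Jacobi matrix is a bounded operator in $\ell^2(\bbZ)$ of the form
$$
Je_n=p_ne_{n-1}+q_ne_n+p_{n+1}e_{n+1},\qquad p_n>0,\quad q_n\in\bbR .
$$
Its shift is $TJ=S^{-1}JS$, where $Se_n=e_{n+1}$. The matrix is \textit{almost periodic} if the orbit $\{T^nJ\}_{n\in\bbZ}$ is precompact in the operator norm. The Kotani--Last conjecture predicted that an ergodic family of Jacobi matrices with some absolutely continuous spectrum must be almost periodic.

The conjecture was disproved by Avila \cite{A} and, independently, by Volberg and Yuditskii \cite{VY}. Further counterexamples are due to You and Zhou \cite{YZ}. The result of \cite{VY} goes beyond a counterexample: for a large class of spectra it identifies the property of the resolvent domain that decides almost periodicity. That this property is sufficient was shown earlier by Sodin and Yuditskii \cite{SY}, and Widom sets without it can be found in \cite{Has,Yu}. The theory was later carried over to Schr\"odinger and Dirac operators \cite{DY,DELL} and developed further in \cite{DLS}. These papers build on the analysis of character automorphic Hardy spaces in \cite{VY}, and we know of no earlier proof that avoids it. Here we give such a proof.

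\subsection{The reflectionless class $J(E)$. Main result}

Let $E=[b_0,a_0]\setminus\bigcup_{j\ge1}(a_j,b_j)$ be a compact set of positive length, with finitely or infinitely many gaps $(a_j,b_j)$. Let $J_+$ and $J_-$ be the compressions of $J$ to the spans of $\{e_n\}_{n\ge0}$ and $\{e_n\}_{n<0}$, and put
$$
r_+(z)=\langle(J_+-z)^{-1}e_0,e_0\rangle,\qquad
r_-(z)=\langle(J_--z)^{-1}e_{-1},e_{-1}\rangle .
$$

\begin{definition}
The class $J(E)$ consists of the Jacobi matrices with spectrum $E$ that are \textit{reflectionless}:
\begin{equation}\label{refl}
1/r_+(x+i0)=\overline{p_0^2\,r_-(x+i0)}\quad\text{for a.e. }x\in E .
\end{equation}
\end{definition}

Put $\Omega=\bar\bbC\setminus E$. We write $G(z,x)$ and $\omega(dt,z)$ for the Green function and the harmonic measure of $\Omega$, and abbreviate $G(z)=G(z,\infty)$, $d\omega(t)=\omega(dt,\infty)$. The domain is of \textit{Widom type} if it is regular for the Dirichlet problem and
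\begin{equation}\label{widom}
\sum_{j\ge 1}h_j<\infty,\qquad h_j=G(c_j)=\max_{[a_j,b_j]}G .
\end{equation}
Here $c_j$ is the critical point of $G$ in the $j$-th gap. The \textit{frequencies} are
$$
\omega_k=\omega_k(\infty),\qquad\text{where}\quad
\omega_k(z)=\omega(E\cap[b_k,a_0],z).
$$
In \cite{VY} the same domains are described by combs with slits of height $h_j$ at the points $-\pi\omega_j$. For such $E$ the class $J(E)$ is nonempty, shift invariant, and compact in the topology of coefficientwise convergence \cite{Rem,PR}. As in \cite{VY}, we treat these standard facts as part of the setting.

Let $\fz:\bbD\to\Omega$, $\fz(0)=\infty$, be a universal covering. An analytic function $F$ in $\Omega$ is of \textit{Smirnov class} $N_+(\Omega)$ if $F\circ\fz$ is a quotient of two bounded functions with outer denominator. Let $\cE$ be the space of all $F\in N_+(\Omega)$ with $F(\infty)=0$ whose boundary values $F(x\pm i0)$ belong to $L^1(E,dx)$. We write
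$$
\oint F\,dx=\int_E\big(F(x+i0)-F(x-i0)\big)\,dx .
$$

\begin{definition}
The \textit{Direct Cauchy Theorem} (DCT) holds in $\Omega$ if
\begin{equation}\label{dct}
\frac1{2\pi i}\oint\frac{F(x)}{x-z}\,dx=F(z)\qquad\text{for all }F\in\cE,\ z\in\Omega .
\end{equation}
\end{definition}

\begin{theorem}\label{main}
Let $\Omega$ be of Widom type. Assume that the frequencies are independent: a finite sum $\sum n_j\omega_j$ with $n_j\in\bbZ$ is an integer only if all $n_j$ vanish.

Then $J(E)$ carries exactly one shift invariant probability measure. With this measure the functions $\mathcal P(J)=p_0$ and $\mathcal Q(J)=q_0$ define an ergodic family. If DCT holds, every $J\in J(E)$ is almost periodic. If DCT fails, no $J\in J(E)$ is almost periodic.
\end{theorem}

\begin{remark}
The main theorem of \cite{VY} is this statement under the additional hypothesis that every $J\in J(E)$ has absolutely continuous spectrum. We never use that hypothesis. Widom sets can carry reflectionless measures with singular parts, see \cite{Yu,Li}.
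\end{remark}

The plan is as follows. Each $J\in J(E)$ has a divisor, and the Abel map $A$, defined on divisors, turns the shift into a rotation of a torus. Two divisors in one fibre of $A$ produce an explicit function in $\cE$, and Cauchy's formula for this function forces them to coincide. Without DCT, Cauchy's formula is still true after multiplication by a tail of the Blaschke product over the critical points. This translates the fibre. Since Haar measure is translation invariant, we can still conclude that almost every fibre is a point, which gives unique ergodicity. Finally, one almost periodic matrix provides a continuous right inverse of $A$. For topological reasons such an inverse is onto. So $A$ is injective, and this implies DCT.

\begin{remark}
Several ingredients are borrowed. The divisors, the Abel map, the canonical products, and the statements of Lemmas \ref{PJ} and \ref{shift} go back to \cite{SY,VY}; we prove these lemmas directly. Lemma \ref{weak} is a form of the weak Cauchy theorem for Widom surfaces, see \cite{Has}. The derivation of DCT from multipliers tending to $1$ follows the Hayashi--Hasumi criterion \cite{Has}, and Blaschke products with at most one zero in each gap serve as extremal functions in \cite{VY,CSYZ}. From \cite{VY} we also take the strategy of proving injectivity almost everywhere, the idea of combining tails of a Blaschke product with integration over characters, and the use of the fact that $T$ is an isometry.
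\end{remark}

\begin{remark}
The simplification comes from two steps, which we believe to be new. First, inequality \eqref{key} compares two divisors directly. It replaces the two scales of Hardy spaces, the functional model, the $j$-inner matrix functions and the extremal problem of \cite[Sections 2, 4.3, 5, 6, 9]{VY}. Second, the fixed point argument replaces the finite band approximation and the computation of the invariant measure in \cite[Section 7]{VY}. Apart from the facts about $J(E)$ recalled above, we use only textbook results. In particular, the case where DCT holds is proved here too, and is not quoted from \cite{SY}.
\end{remark}

\section{Cauchy's formula in a Widom domain}

From now on $\Omega$ is of Widom type and $K=[b_0,a_0]$.

\subsection{Divisors $D(E)$. Harmonic measure}

By the exponential Herglotz representation, the Cauchy transforms $\int d\sigma(t)/(t-z)$ of probability measures on $K$ are exactly the functions
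\begin{equation}\label{exp}
f(z)=\frac1{a_0-z}\exp\int_K\frac{\xi(t)\,dt}{t-z},\qquad 0\le\xi\le1 ,
\end{equation}
and $\pi\xi(t)=\arg f(t+i0)$ a.e.\ on $K$.

A \textit{divisor} is a sequence $D=\{(x_j,\e_j)\}$ with $x_j\in[a_j,b_j]$ and $\e_j=\pm1$, where the two signs are identified if $x_j$ is an endpoint. The set $D(E)$ of divisors is a product of circles, and we give it the product topology. Reversing all signs in $D$ gives a divisor $-D$.

Let $\xi_D$ be $\frac12$ on $E$, $1$ on each $(a_j,x_j)$ and $0$ on each $(x_j,b_j)$. The corresponding function \eqref{exp} is
$$
R_D(z)=\frac{-1}{\sqrt{(z-a_0)(z-b_0)}}\prod_{j\ge1}\frac{z-x_j}{\sqrt{(z-a_j)(z-b_j)}} .
$$
The Cauchy transform of a probability measure on $E$ increases on every gap. Therefore the $R_D$ are precisely those transforms of probability measures on $E$ that are purely imaginary a.e.\ on $E$. In particular,
\begin{equation}\label{mass}
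\frac1\pi\int_E|R_D|\,dx\le1 .
\end{equation}

We put $G(z,x)=0$ for $x\in E$ and recall two identities of potential theory \cite[Section II.4]{ST}. For $z\in\bbC\setminus E$ and $x\in\bbC$,
\begin{align}
G(z)&=\int_E\log|z-t|\,d\omega(t)-\log\capa E,\label{green}\\
\log|z-x|&=\int_E\log|t-x|\,\omega(dt,z)+G(z)-G(z,x).\label{bal}
\end{align}
For $z\notin K$, Harnack's inequality gives, with a locally bounded $C(z)$,
\begin{equation}\label{harnack}
\omega(dt,z)\le C(z)\,d\omega(t),\qquad G(z,x)\le C(z)h_j\quad\text{for }x\in[a_j,b_j].
\end{equation}

\begin{lemma}\label{harm}
The function $g(z)=\int_E d\omega(t)/(t-z)$ equals $R_D$ with $x_j=c_j$. Moreover, $d\omega=\omega'dx$, where $\omega'\log^+\omega'\in L^1(E,dx)$ and
\begin{equation}\label{gb}
g(x\pm i0)=\pm i\pi\omega'(x)\ne0\quad\text{a.e. on }E .
\end{equation}
\end{lemma}

\begin{proof}
On $\bbR$ the function $G$ is continuous, vanishes on $E$, and is monotone on each of the two outer rays. On the $j$-th gap it is concave, with variation $2h_j$. By \eqref{widom} it is locally absolutely continuous, $G'=0$ a.e.\ on $E$, and $G'\in L^1(dx/(1+x^2))$.

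By \eqref{green}, in $\bbC_+$ the function $G$ is the Poisson integral of its boundary values. So $\Re g=-\partial_xG$ is the Poisson integral of $-G'$. Thus $\Re g=0$ a.e.\ on $E$, and $g=R_D$ with $x_j=c_j$.

Since $\Im g>0$, it also follows that $|g|$ has a harmonic majorant in $\bbC_+$. Transplanted to the disc, $-ig$ is therefore an $H^1$ function with positive real part. The real part of such a function is the Poisson integral of its boundary values, and these belong to $L\log L$ by a theorem of M.~Riesz \cite[Chapter 4]{Du}. This gives the remaining claims.
\end{proof}

\subsection{The Poisson--Jensen formula}

\begin{lemma}\label{PJ}
Let a function $f$ of the form \eqref{exp} be meromorphic in $\Omega$, with at most one zero and one pole in each gap. Then $\log|f|\in L^1(d\omega)$, and for $z\in\bbC\setminus K$
\begin{equation}\label{pj}
\log|f(z)|=\int_E\log|f(t)|\,\omega(dt,z)-G(z)
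-\sum_{f(x)=0}G(z,x)+\sum_{f(x)=\infty}G(z,x),
\end{equation}
where the sums run over points of the gaps.
\end{lemma}

\begin{proof}
Take step functions $\xi_n:K\to[0,1]$ tending to $\xi$ a.e. Redefine $\xi_n$ to be $\xi$ on the first $n$ gaps and on every gap where $\xi_n$ has a jump. It remains a step function, and on each gap it is either constant or equal to $\xi$.

The corresponding function $f_n$ is a finite product of real powers of linear factors, of total degree $-1$. Applying \eqref{bal} to each factor gives \eqref{pj} for $f_n$. The sums now run over the zeros and poles of $f$ in a finite set of gaps, which includes the first $n$. We have $f_n(z)\to f(z)$. In view of \eqref{widom} and \eqref{harnack}, it remains to show that $\log|f_n|\to\log|f|$ in $L^1(d\omega)$.

Convergence in measure follows from the $L^2$ continuity of the Hilbert transform. In $\bbC_+$ we have $|f_n|^{\pm1/2}\le\sqrt2\,\Re\big((-if_n)^{\pm1/2}\big)$, so
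$$
\int_K|f_n|^{\pm1/2}dx\le C|f_n(i)|^{\pm1/2}\le C' .
$$
Young's inequality $st\le e^s+t\log^+t$ gives
$$
\tfrac14\big|\log|f_n|\big|\,\omega'\le|f_n|^{1/4}+|f_n|^{-1/4}+\omega'\log^+\omega' .
$$
The first two terms on the right are bounded in $L^2(E,dx)$, and the third is integrable by Lemma \ref{harm}. So the left side is uniformly integrable, and Vitali's theorem applies.
\end{proof}

Under $\fz$, the integral in \eqref{pj} lifts to a Poisson integral in $\bbD$, because it is a difference of increasing limits of bounded harmonic functions. The function $e^{-G(\cdot,x)}$ lifts to the modulus of the Blaschke product with zeros $\fz^{-1}(x)$. So Lemma \ref{PJ} shows, in particular, that $g\circ\fz$ is an outer function times a Blaschke product, and that $g\in\cE$.

\subsection{Critical points and the Direct Cauchy Theorem}

For $F\in\cE$ put
$$
\Lambda(F)=\frac1{2\pi i}\oint F\,dx+\lim_{z\to\infty}zF(z).
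$$
Then \textit{DCT holds if and only if $\Lambda=0$ on $\cE$}. Indeed, multiplying \eqref{dct} by $z$ and letting $z\to\infty$ gives $\Lambda(F)=0$. Conversely, $F_z(\zeta)=(F(\zeta)-F(z))/(\zeta-z)$ belongs to $\cE$ because $|F_z|\le C(1+|F|)$, and $\Lambda(F_z)=0$ is \eqref{dct}.

We shall use the usual mean value property: if $f\in N_+(\Omega)$ and $f(x\pm i0)\in L^1(d\omega)$, then
\begin{equation}\label{mean}
f(\infty)=\frac12\int_E\big(f(x+i0)+f(x-i0)\big)\,d\omega(x).
\end{equation}
This is Smirnov's theorem for $f\circ\fz$. The passage from $\bbT$ to $E$ is recalled in the Appendix.

\begin{lemma}\label{weak}
If $F\in\cE$ vanishes at all but finitely many $c_j$, then $\Lambda(F)=0$.
\end{lemma}

\begin{proof}
The function $g_j=g/(z-c_j)\in\cE$ vanishes at every critical point except $c_j$. By \eqref{gb}, $\Lambda(g_j)=\int_E d\omega(x)/(x-c_j)=g(c_j)=0$. After subtracting a finite linear combination of these functions, we may assume that $F$ vanishes at all $c_j$.

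Then $F/g$ is analytic in $\Omega$. It belongs to $N_+(\Omega)$, since $g\circ\fz$ has no singular inner factor. By \eqref{gb} its boundary values are in $L^1(d\omega)$, and \eqref{mean} for $f=F/g$ says that $\Lambda(F)=0$.
\end{proof}

\section{The Abel map}

\subsection{Definition. A fixed point lemma}

Let $\Gamma^*=\prod_{k\ge1}\bbR/\bbZ$, with one factor for each gap. This is the character group of $\pi_1(\Omega)$ in additive notation. Its Haar measure is $d\alpha$, and $\mu=\{\omega_k\}\in\Gamma^*$ is the frequency vector. The \textit{Abel map} $A:D(E)\to\Gamma^*$ is given by
\begin{equation}\label{abel}
A_k(D)=\frac12\sum_{j\ge1}\e_j\big(\omega_k(x_j)-\omega_k(a_j)\big)\mod1 .
\end{equation}
Here $\omega_k(z)$ is extended to $E$ by continuity: it equals $1$ on $E\cap[b_k,a_0]$ and $0$ on the rest of $E$.

To check convergence, consider the circle with diameter $[c_k,a_0+1]$, and let $1/C_k$ be the minimum of $G$ on it. By the maximum principle, $1-\omega_k(z)\le C_kG(z)$ inside the circle and $\omega_k(z)\le C_kG(z)$ outside. So for $j\ne k$ the $j$-th term is at most $C_kh_j$ in modulus, and the series converges uniformly. Clearly $A(-D)=-A(D)$.

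The coordinates $\tau_j(D)=\frac{\e_j}2\,\frac{x_j-a_j}{b_j-a_j}$ mod $1$ define a homeomorphism $\tau:D(E)\to\Gamma^*$. We can write
\begin{equation}\label{pert}
A=\tau+\varphi,\qquad
\varphi_k(D)=\frac12\sum_{j\ge1}\e_j\Big[\omega_k(x_j)-\omega_k(a_j)-\delta_{kj}\frac{x_j-a_j}{b_j-a_j}\Big].
\end{equation}
Each bracket vanishes at both ends of its gap. Hence $\varphi_k$ is a continuous \textit{real valued} function on $D(E)$, and $A$ is continuous.

\begin{lemma}\label{fix}
If $\psi:\Gamma^*\to\prod_{k\ge 1}\bbR$ is continuous, then $s\mapsto s+\psi(s)$ maps $\Gamma^*$ onto $\Gamma^*$.
\end{lemma}

\begin{proof}
Fix $\alpha\in\Gamma^*$ and let $M_k=\max|\psi_k|$. The map $y\mapsto\psi(\alpha-y)$ takes the compact convex set $\prod[-M_k,M_k]$ continuously into itself. By the Schauder--Tychonoff theorem it has a fixed point $y$. Then $s=\alpha-y$ satisfies $s+\psi(s)=\alpha$.
\end{proof}

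Call a divisor \textit{positive} if all $\e_j=1$.

\begin{corollary}\label{onto}
Every $\alpha\in\Gamma^*$ equals $A(D)$ for some divisor $D$, and equals $2A(P)$ for some positive divisor $P$.
\end{corollary}

\begin{proof}
For the first claim apply Lemma \ref{fix} to $\psi=\varphi\circ\tau^{-1}$. For positive $P$ we have $2A(P)=s+2\varphi(P)$, where $s_j=(x_j-a_j)/(b_j-a_j)\in[0,1]$. The brackets in \eqref{pert} vanish at $s_j=0$ and $s_j=1$. So $2\varphi(P)$ is a continuous function of $s\in\Gamma^*$, and Lemma \ref{fix} applies again.
\end{proof}

\subsection{Canonical products. Main Lemma}

Let $f\not\equiv0$ be analytic in $\bar\bbC\setminus K$ and real on $\bbR\setminus K$. We say that $f$ has \textit{character} $\alpha\in\Gamma^*$ if, for every $k$, the function $e^{i\pi\alpha_k}f$ continues analytically from $\bbC_+$ across the $k$-th gap and is real on that gap. Characters add under multiplication. By the reflection principle, $f$ has character $0$ if and only if it extends analytically to $\Omega$.

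For $z\notin K$ and $x$ in a gap define
\begin{align*}
\Phi(z)&=\capa E\cdot\exp\Big(-\int_E\log(z-t)\,d\omega(t)\Big),\\
\Phi_x(z)&=\exp\Big(-G(x)+\int_E\log\frac{z-x}{z-t}\,\omega(dt,x)\Big),
\end{align*}
and put $\Phi_x=1$ for $x\in E$. By \eqref{green} and \eqref{bal}, $|\Phi|=e^{-G}$ and $|\Phi_x|=e^{-G(\cdot,x)}$. For $s$ in the $k$-th gap,
\begin{equation}\label{args}
\arg\Phi(s+i0)=-\pi\omega_k,\qquad
\arg\Phi_x(s+i0)=\pi\big(\mathbf 1_{s<x}-\omega_k(x)\big).
\end{equation}
In particular, $\Phi$ has character $\mu$.

To a divisor $D$ we attach the product
$$
B_D=\prod_{j\ge1}\Phi_{x_j}^{\e_j/2},\qquad
B_D(\infty)=e^{\lambda(D)},\qquad
\lambda(D)=-\frac12\sum_{j\ge1}\e_jG(x_j).
$$
By \eqref{widom}, $\lambda$ is continuous on $D(E)$. By \eqref{harnack} and Harnack's theorem, the product converges locally uniformly off $K$, and its factors with $j\ne k$ still converge after continuation across the $k$-th gap. It is a quotient of two bounded functions. In $\bbC_+$ each $G(\cdot,x_j)$ is the Poisson integral of a nonnegative function vanishing on $E$, and by monotone convergence so is their sum. Hence $|B_D(x+i0)|=1$ a.e.\ on $E$.

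For $s$ in the $k$-th gap and $j\ne k$ we have $\mathbf 1_{s<x_j}=\omega_k(a_j)$, while $\omega_k(a_k)=0$. So \eqref{abel} and \eqref{args} give, modulo $\pi$,
$$
\arg B_D(s+i0)=\frac\pi2\,\e_k\mathbf 1_{s<x_k}-\pi A_k(D),\qquad
\arg\sqrt{R_D(s+i0)}=\frac\pi2\,\mathbf 1_{s<x_k}.
$$
Thus $\sqrt{R_D}\,B_D$ has argument $-\pi A_k(D)$ modulo $\pi$ on the whole gap. Near an interior point $x_k$ it is $(z-x_k)^{(1+\e_k)/2}$ times an analytic function, so it has no singularity there. Since $B_{-D}=1/B_D$, we obtain two facts.
\begin{itemize}
\item The function $F_{D,D'}=\sqrt{R_DR_{D'}}\;B_D/B_{D'}$ has character $A(D)-A(D')$. Here the root behaves like $-1/z$ at infinity.
\item For positive $P$, the function $B_P^2$ has character $2A(P)$, and $|B_P^2|\le1$.
\end{itemize}

Finally, put
$$
v_D(x)=\sqrt{|R_D(x)|/\pi}\;B_D(x+i0),\qquad x\in E .
$$
By \eqref{mass}, $v_D$ lies in the unit ball of $L^2(E,dx)$. \textit{The vector $v_D$ determines $D$.} Indeed, by boundary uniqueness for functions of bounded type, its modulus determines $R_D$, hence the points $x_j$. Its argument determines $B_D$, hence the signs.

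\begin{lemma}[Main Lemma]\label{ML}
Let $P$ be a positive divisor, $w=B_P^2$, and suppose that $A(D')=A(D)+2A(P)$. Then $F=wF_{D,D'}$ belongs to $\cE$. If $\Lambda(F)=0$, then
\begin{equation}\label{key}
\|wv_D-v_{D'}\|^2\le2\big(\lambda(D')-\lambda(D)-\log w(\infty)\big),
\end{equation}
where $w$ on the left stands for $w(x+i0)$.
\end{lemma}

\begin{proof}
The character of $F$ is $0$, so $F$ is analytic in $\Omega$. Apply Lemma \ref{PJ} to $R_D$ and $R_{D'}$. In the resulting formula for $\log|F|$ every Green function has a nonpositive coefficient, so
$$
\log|F(z)|\le\frac12\int_E\log|R_DR_{D'}|\,\omega(dt,z).
$$
Hence $F\in N_+(\Omega)$. On $E$ we have $F(x+i0)=i\pi\,wv_D\overline{v_{D'}}$, which is integrable, and $F(x-i0)$ is its complex conjugate. Also $F(\infty)=0$. Thus $F\in\cE$ and
$$
\Lambda(F)=\Re\langle wv_D,v_{D'}\rangle-e^{-y},\qquad
y=\lambda(D')-\lambda(D)-\log w(\infty).
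$$
If $\Lambda(F)=0$, then $\|wv_D-v_{D'}\|^2\le2-2e^{-y}\le2y$.
\end{proof}

\subsection{The divisor of $J\in J(E)$. The shift becomes a rotation}

\begin{lemma}\label{shift}
There is a continuous map $J\mapsto D(J)$ from $J(E)$ to $D(E)$ such that the divisors $D_n=D(T^nJ)$ satisfy
\begin{gather}
A(D_n)=A(D_0)-n\mu,\label{rot}\\
p_n=\capa E\cdot e^{\lambda(D_n)-\lambda(D_{n-1})},\qquad
q_n=a_0-\int_K\xi_{D_n}\,dt .\label{coef}
\end{gather}
\end{lemma}

\begin{proof}
The matrix entries $R_{k,l}(z)$ of $(J-z)^{-1}$ are analytic in $\Omega$. Put $m=p_0^2r_+r_-$. The Schur complement formula gives
$$
R_{0,0}=\frac{r_+}{1-m},\qquad
R_{-1,-1}=\frac{r_-}{1-m},\qquad
p_0R_{-1,0}=\frac{-m}{1-m}.
$$
For the function $H=1-2p_0R_{-1,0}$, which is analytic in $\Omega$, it follows that
\begin{equation}\label{H}
H^2-1=4p_0^2R_{0,0}R_{-1,-1},\quad
m=\frac{H-1}{H+1},\quad
r_+=\frac{2R_{0,0}}{H+1}=\frac{H-1}{2p_0^2R_{-1,-1}} .
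\end{equation}

By \eqref{refl}, $1/R_{0,0}=1/r_+-p_0^2r_-$ is purely imaginary a.e.\ on $E$. So $R_{0,0}=R_D$ for a unique sequence $\{x_j\}$. If $x_j$ is interior to its gap, then $H(x_j)=\pm1$ by \eqref{H}, and we set $\e_j=H(x_j)$. This defines $D(J)$.

The functions $R_{0,0}$ and $H$ depend continuously on $J$, locally uniformly in $\Omega$. The map $\{x_j\}\mapsto R_D$ is a continuous injection of a compact space, so the $x_j$ depend continuously on $J$. The same then holds for $\e_j=H(x_j)$ wherever $x_j$ is interior. Hence $D(J)$ is continuous. Expanding \eqref{exp} at infinity, where $R_{0,0}=-1/z-q_0/z^2-\dots$, gives the formula for $q_n$.

Write $D_{-1}=\{(x_j',\e_j')\}$, so that $R_{-1,-1}=R_{D_{-1}}$. The resolvent satisfies
$$
p_{-1}R_{-2,-1}+(q_{-1}-z)R_{-1,-1}+p_0R_{-1,0}=1 .
$$
At an interior point $x_j'$ this gives $\e_j'=1-2p_{-1}R_{-2,-1}(x_j')=-H(x_j')$. By \eqref{H}, $m$ has a zero where $H=1$ and a pole where $H=-1$. In both cases the multiplicity is that of the zero of $R_{0,0}R_{-1,-1}$. So in the gaps each $x_j$ contributes $\e_j$ to the order of $m$, each $x_j'$ contributes $-\e_j'$, and there are no other zeros or poles.

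The last formula in \eqref{H} shows that $r_+$ has at most one zero and one pole in each gap. By symmetry the same is true of $r_-$. Add the formulas \eqref{pj} for $r_+$ and $r_-$. Since $|m|=1$ a.e.\ on $E$ by \eqref{refl}, we get
$$
\log|m(z)|=-2G(z)-\sum_j\e_jG(z,x_j)+\sum_j\e_j'G(z,x_j').
$$
Hence $m=(\Phi B_{D_0}/B_{D_{-1}})^2$, both sides being positive for large real $z$. Comparing the leading terms at infinity gives the formula for $p_n$. Moreover,
$$
R_{-1,0}^2=mR_{0,0}R_{-1,-1}=(\Phi F_{D_0,D_{-1}})^2 .
$$
So $\Phi F_{D_0,D_{-1}}=\pm R_{-1,0}$ is analytic in $\Omega$. Its character $\mu+A(D_0)-A(D_{-1})$ therefore vanishes. Applied to all shifts of $J$, this proves \eqref{rot}.
\end{proof}

\section{Almost all fibres are points. Unique ergodicity}

Let $P_n$ be the positive divisor with $x_j=a_j$ for $j\le n$ and $x_j=c_j$ for $j>n$. Put
\begin{equation}\label{tail}
w_n=B_{P_n}^2=\prod_{j>n}\Phi_{c_j},\qquad
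\beta_n=2A(P_n),\qquad
\eta_n=-\log w_n(\infty)=\sum_{j>n}h_j .
\end{equation}
Then $\eta_n\to0$ by \eqref{widom}, and $\beta_n\to0$ because $A$ is continuous.

\begin{theorem}\label{ae}
For almost every $\alpha\in\Gamma^*$ the fibre $A^{-1}(\alpha)$ is a single point.
\end{theorem}

\begin{proof}
The fibres are compact, and nonempty by Corollary \ref{onto}. The function $L(\alpha)=\min\{\lambda(D):A(D)=\alpha\}$ is bounded and lower semicontinuous.

Given $\alpha$ and $n$, choose $D'$ in the fibre over $\alpha+\beta_n$ with $\lambda(D')=L(\alpha+\beta_n)$. Let $D$ be any divisor in the fibre over $\alpha$. The function $w_nF_{D,D'}$ vanishes at $c_j$ for $j>n$, so Lemmas \ref{weak} and \ref{ML} apply to it. Since $|w_n|=1$ a.e.\ on $E$, they give
$$
\|v_D-\overline{w_n}v_{D'}\|^2\le2\rho_n(\alpha),\qquad
\rho_n(\alpha):=L(\alpha+\beta_n)-L(\alpha)+\eta_n .
$$
Thus $\rho_n\ge0$, and all the vectors $v_D$ with $A(D)=\alpha$ lie in one ball of radius $\sqrt{2\rho_n(\alpha)}$.

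By translation invariance, $\int\rho_n\,d\alpha=\eta_n\to0$. So $\inf_n\rho_n(\alpha)=0$ for almost every $\alpha$. For such $\alpha$ the vectors $v_D$ coincide, and so do the divisors.
\end{proof}

Now assume that the frequencies are independent. By the Kronecker--Weyl theorem, every orbit of the rotation $\alpha\mapsto\alpha-\mu$ is dense, and $d\alpha$ is its only invariant probability measure. The continuous map
$$
\Pi:J(E)\to\Gamma^*,\qquad \Pi(J)=A(D(J)),
$$
satisfies $\Pi(TJ)=\Pi(J)-\mu$ by \eqref{rot}. Its image is compact and dense, so $\Pi$ is onto.

By Theorem \ref{ae} there is a Borel set $\Sigma\subset\Gamma^*$ of full measure such that $A^{-1}(\alpha-n\mu)$ is a point for all $\alpha\in\Sigma$ and $n\in\bbZ$. If $\Pi(J)=\alpha\in\Sigma$, then \eqref{rot} determines all $D_n$, and \eqref{coef} determines $J$. Hence
\begin{equation}\label{single}
\Pi^{-1}(\alpha)\text{ is a single matrix for every }\alpha\in\Sigma .
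\end{equation}

\begin{proof}[Proof of the first part of Theorem \ref{main}]
An invariant probability measure $dJ$ exists by the Krylov--Bogolyubov theorem. Its image under $\Pi$ is invariant under the rotation, so it equals $d\alpha$. For a continuous real function $f$ on $J(E)$, let $f_*(\alpha)$ be the minimum of $f$ on $\Pi^{-1}(\alpha)$. This function is lower semicontinuous. By \eqref{single}, $f=f_*\circ\Pi$ almost everywhere with respect to $dJ$. Therefore
$$
\int_{J(E)}f\,dJ=\int_{\Gamma^*}f_*\,d\alpha .
$$
So the invariant measure is unique, and hence ergodic. By \eqref{coef}, the functions $\log\mathcal P$ and $\mathcal Q$ are bounded and continuous.
\end{proof}

\section{$J\in J(E)$ is almost periodic\\ if and only if DCT holds}

\begin{theorem}\label{inj}
DCT holds if and only if $A$ is injective.
\end{theorem}

\begin{proof}
Suppose that DCT holds and $A(D)=A(D')$. We may assume that $\lambda(D')\le\lambda(D)$. Apply Lemma \ref{ML} with $P=\{(a_j,1)\}$, that is, with $w=1$. It gives $v_D=v_{D'}$, so $D=D'$.

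Conversely, suppose that $A$ is injective. We shall make the tails \eqref{tail} single valued. By Corollary \ref{onto} there are positive divisors $Q_n$ with $2A(Q_n)=-\beta_n$. Any limit point $Q$ of this sequence has $2A(Q)=0$, that is, $A(Q)=A(-Q)$. Hence $Q=-Q$ and $\lambda(Q)=0$. By compactness, $\lambda(Q_n)\to0$.

The functions $u_n=w_nB_{Q_n}^2$ have character $0$. So they are analytic in $\Omega$, with $|u_n|\le1$ and $u_n(\infty)\to1$. By \eqref{mean} and symmetry,
$$
\int_E|1-u_n(x\pm i0)|^2\,d\omega\le2-2u_n(\infty)\to0 .
$$
Along a subsequence, $u_n(x\pm i0)\to1$ for $\omega$-almost every $x$, and so for Lebesgue almost every $x\in E$ by \eqref{gb}.

Let $F\in\cE$. The function $u_nF\in\cE$ vanishes at $c_j$ for $j>n$, so $\Lambda(u_nF)=0$ by Lemma \ref{weak}. Dominated convergence gives $\Lambda(F)=0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Suppose that DCT holds. By Theorem \ref{inj} and Corollary \ref{onto}, $A$ is a homeomorphism. By \eqref{rot} and \eqref{coef}, the coefficients $p_n$ and $q_n$ of any $J\in J(E)$ are the values at $\Pi(J)-n\mu$ of two continuous functions on the compact group $\Gamma^*$. So $J$ is almost periodic.

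Now suppose that some $J\in J(E)$ is almost periodic. We must show that DCT holds. The norm closure $X\subset J(E)$ of the orbit of $J$ is norm compact and shift invariant. Since orbits of the rotation are dense, $\Pi(X)=\Gamma^*$.

We claim that $\Pi$ is injective on $X$. Let $J_1,J_2\in X$ and $\Pi(J_1)=\Pi(J_2)=\alpha$. Fix $\beta\in\Sigma$ and choose integers $n_i$ such that $\alpha-n_i\mu\to\beta$. After passing to a subsequence, $T^{n_i}J_1$ and $T^{n_i}J_2$ converge in norm. Both limits lie in $\Pi^{-1}(\beta)$, so they coincide by \eqref{single}. Therefore
$$
\|J_1-J_2\|=\|T^{n_i}J_1-T^{n_i}J_2\|\to0 ,
$$
which proves the claim.

Thus $\Pi|_X$ is a homeomorphism onto $\Gamma^*$, and $\sigma(\alpha)=D\big((\Pi|_X)^{-1}(\alpha)\big)$ is a continuous map from $\Gamma^*$ to $D(E)$ with $A(\sigma(\alpha))=\alpha$. By \eqref{pert},
$$
\tau(\sigma(\alpha))=\alpha-\varphi(\sigma(\alpha)).
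$$
Lemma \ref{fix} with $\psi=-\varphi\circ\sigma$ shows that $\tau\circ\sigma$ is onto. Hence every divisor is of the form $\sigma(\alpha)$. Since $A\circ\sigma$ is the identity, $A$ is injective. By Theorem \ref{inj}, DCT holds.
\end{proof}

\section{Appendix: Harmonic measure on the two sides of $E$}

For completeness we prove \eqref{mean}. The correspondence of measures behind it is classical, see \cite{Pom}.

The components of $\bar\bbR\setminus E$ are fixed by complex conjugation, so they are hyperbolic geodesics in $\Omega$. Their preimages under $\fz$ are disjoint geodesics of $\bbD$. These cut $\bbD$ into the domains $\phi(\bbC_\pm)$, where $\phi$ runs over the branches of $\fz^{-1}$ in the two half-planes. Each such domain is hyperbolically convex, hence a Jordan domain with rectifiable boundary. By the theorem of F.\ and M.~Riesz \cite[Chapter 3]{Du}, $\phi$ is absolutely continuous on $\bbR$ and conformal at almost every boundary point. The sets $\phi(E)$ lie on $\bbT$, and any two of them share at most two points.

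In each half-plane $G=\sum_\phi\log(1/|\phi|)$, with the sum taken over the branches defined there. For a positive harmonic function $u$ in a half-plane, $u(x+iy)/|y|$ increases as $|y|$ decreases to $0$. So monotone convergence and \eqref{gb} give, for each half-plane,
$$
\sum_\phi|\phi'(x)|=\lim_{y\to0}\frac{G(x+iy)}{|y|}=\pi\omega'(x)\quad\text{a.e. on }E .
$$
Since $\int_E\omega'dx=1$, the sets $\phi(E)$ have total length $2\pi$. Thus the maps $\phi^{-1}$ carry normalized Lebesgue measure on $\bbT$ to $\frac12d\omega$ on each side of $E$.

Let $f$ be as in \eqref{mean}. By conformality, the boundary value of $f\circ\fz$ at $\phi(x)$ is $f(x\pm i0)$ for almost every $x\in E$. So $f\circ\fz$ is a Smirnov class function with integrable boundary values. By Smirnov's theorem it belongs to $H^1$, and its value at $0$ is its mean over $\bbT$. This is \eqref{mean}.

\end{document}
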